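\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gL}{\mathfrak{L}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gR}{\mathfrak{R}}

\title{Solving $x^n+y^n=qz^p$ for almost every $q$ and large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $n\geq 3$. We prove that for all positive integers $q\leq X$, with
$O(X\exp(-(\log X)^\kappa))$ exceptions for some $\kappa>0$, the equation
$x^n+y^n=qz^p$ has no primitive solution once the prime $p$ is large in terms
of $q$. The same holds if the left hand side is replaced by any binary form
with at least three distinct roots, all in a CM field, or by $Ax^4+By^2$ or
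$Ax^6+By^2$ with $AB\neq0$.\\
Math. Subject Classification: 11D41, 11F80, 11G05, 11N36
\end{abstract}

\section{Introduction}

Fix $n\geq 3$ and a positive integer $q$, not necessarily prime, and consider
\begin{equation}
x^n+y^n=qz^p \tag{1.1}
\end{equation}
as the prime $p$ grows. An integer solution is \emph{primitive} if
$\gcd(x,y)=1$ and $z\neq0$. We call $q$ \emph{exceptional} if there are
primitive solutions for infinitely many $p$. Two kinds of $q$ need no work.
A sum of two coprime $n$-th powers is exceptional, and the $abc$ conjecture
predicts that no other $q$ is. A number that divides no such sum is not
exceptional. This leaves almost all primes $q\equiv1\pmod{2n}$, and for odd
$n$ it leaves almost all integers.

For $n=4$, Dieulefait [Di] used the Q-curve of Darmon and Ellenberg [E] to
rule out solutions for $q=73,89,113$ and $p>13$, and asked what happens for
the other primes that are not sums of two fourth powers. For prime $n$,
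Freitas [F1] constructed Frey curves over $\Q(\zeta_n)^+$. Freitas and Najman
[FN] used them for a positive density of exponents, under local conditions on
the solution, and Kara, Mocanu and \"Ozman [KMO] treated all large exponents
assuming, among other things, a form of the Frey--Mazur conjecture. Recently
Freitas [F2] proved that for each prime $n\geq11$ infinitely many $q$ are not
exceptional. His values of $q$ have no prime factor $\equiv1\pmod n$, so they
have density zero.

We prove that, for every $n\geq3$, the number of exceptional $q\leq X$ is
\begin{equation}
O\big(X\exp(-(\log X)^\kappa)\big) \tag{1.2}
\end{equation}
for some $\kappa>0$. This saves every power of $\log X$. Hence almost all
integers are not exceptional, and neither are almost all primes
$q\equiv1\pmod{2n}$. Theorem \ref{main} gives the same bound for
$F(x,y)=qz^p$ whenever $F$ is a binary form with at least three distinct
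roots, all in a CM field. It also gives it for
$$Ax^4+By^2=qz^p\qquad\mbox{and}\qquad Ax^6+By^2=qz^p$$
with any non-zero $A$ and $B$, and so for all diagonal quartic forms.
Particular equations of these two types were solved in [E], [DJ], [BC] and
[PV]. For binary forms the closest earlier work is that of Bennett and Dahmen
[BD], who reduce the problem for Klein forms to the insolubility of a
Thue--Mahler equation.

In Section 2 we show that an exceptional $q$ produces an elliptic curve over
a fixed number field, with a rational isogeny and with its bad primes
essentially above $q$. This follows the asymptotic modular method as in [BD]
and [FS]. The main step is Section 3, where we show that such a curve exists
for few $q$. The difficulty is that the primes above $q$ may divide its
discriminant to very high powers. We use no bound for these powers. If they
have a small common factor we apply uniform bounds for rational points on
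curves, and otherwise we apply a sieve that sees them only modulo a small
integer.

The lower bound for $p$ depends on $q$ and is not made explicit, so the
question in [Di], which concerns every $p>13$, is not settled here. Our
diophantine results would follow from Vojta's conjecture. Alp\"oge has
announced a proof of that conjecture, but according to [T, \S1.4] the
announcement omits the proofs. We use neither it nor any other conjecture.

\section{From infinitely many exponents to a single elliptic curve}

By a \emph{Frey family} we mean an equation
$$\mathcal E:\quad V^2=U^3+a_2U^2+a_4U+a_6$$
with the following properties. For some $k\geq1$ the coefficients
$a_2,a_4,a_6$ are forms in $x,y$ of degrees $k,2k,3k$ over a totally real
field. The discriminant $\Delta$ is non-zero and coprime to $c_4$. The cubic
has a root in $\overline\Q[x,y]$. The $j$-invariant is then a non-constant
function of $x/y$.

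A non-constant form $F\in\Z[x,y]$ is \emph{of Frey type} if each of its
linear factors over $\overline\Q$ divides the discriminant of some Frey
family whose discriminant divides a power of $F$. After a unimodular change
of variables we assume $F(1,0)\neq0$. We need two well-known constructions.

First, let $\prod_{i=1}^3(x-\theta_iy)$ have distinct roots and totally real
coefficients. For cyclic permutations $(i,j,k)$ of $(1,2,3)$ put
$l_i=(\theta_j-\theta_k)(x-\theta_iy)$ and $s_i=l_j-l_k$. Galois permutes the
$s_i$ as it permutes the $\theta_i$. Since $l_1+l_2+l_3=0$, we have
$s_i-s_j=-3l_k$. So $V^2=\prod(U-s_i)$ is a Frey family, with
$\Delta=2^43^6(l_1l_2l_3)^2$.

Second, let $Q_1,Q_2$ be non-proportional quadratic forms over a totally real
field, positive definite at every real place. A root $\lambda$ of
$\det(Q_1-\lambda Q_2)$ is totally real and non-zero. After adjoining it, we
can write $Q_1-\lambda Q_2=\mu l^2$ with $l$ linear and $\mu\neq0$. Then
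$$V^2=U^3+2\mu l\,U^2+\mu Q_1U$$
is a Frey family, with $\Delta=-64\lambda\mu^3Q_1^2Q_2$ and
$c_4=16\mu(Q_1-4\lambda Q_2)$. For $x^4+y^4$ we can take
$Q_1,Q_2=x^2\pm\sqrt2xy+y^2$, $\lambda=3-2\sqrt2$ and $l=x+y$.

Suppose that $F$ has at least three distinct roots, all in a CM field. If one
of them is real, it is totally real, and every root belongs to a triple of
roots stable under complex conjugation. The first construction applies to
these triples. If no root is real, the second applies to any two conjugate
pairs. Thus $F$ is of Frey type. In particular, so is $x^n+y^n$ for $n\geq3$.

\medskip

Now fix $F=f_0\prod_\theta(x-\theta y)^{m_\theta}$ of Frey type, and one Frey
family for each root $\theta$. Let $L/\Q$ be a finite Galois extension over
which the roots of $F$, the families and their points of order $2$ are
defined. Its maximal totally real subfield $K$ is Galois over $\Q$. Let $S$
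be a finite set of primes containing $2$, $3$ and those ramified in $L$. We
take it so large that the $\theta$ and the coefficients of the families are
$S$-integers, and that $f_0$, the differences of distinct roots, and the
numbers $\Delta(1,0)$ and ${\rm Res}(c_4,\Delta)$ are $S$-units. A prime of a
number field is \emph{outside} $Sq$ if it divides neither $q$ nor a prime in
$S$.

Let $q$ be exceptional for $F(x,y)=qz^p$, and assume that its largest prime
factor $P$ is not in $S$. Fix a prime $\gP\mid P$ of $L$ and a sequence of
primitive solutions with $p\to\infty$. A prime $\gL$ of $L$ above
$\ell\notin S$ divides at most one of the numbers $x-\theta y$. If
$\ell\mid qz$ it divides exactly one, and for that one
\begin{equation}
m_\theta\,v_\gL(x-\theta y)=v_\ell(q)+p\,v_\ell(z). \tag{2.1}
\end{equation}
Passing to a subsequence, we assume that $\gP$ always selects the same
$\theta$. Let $E/K$ be the fibre at $(x,y)$ of the family chosen for this
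root. It has a point of order $2$ over $L$, and outside $S$ its equation is
minimal and semistable. For large $p$, (2.1) shows that the valuation of
$\Delta$ is divisible by $p$ at the primes outside $Sq$, and is not divisible
by $p$ at $\gP$.

If $|z|=1$ for one of the solutions, the corresponding curve has good
reduction outside $Sq$, and we call it $E_0$. Otherwise $|F(x,y)|\geq2^p$, so
each value of $j(E)$ occurs only finitely often. In this case we use the
following results, valid for $p$ large in terms of $K$.
\begin{enumerate}
\item[(i)] Apart from finitely many $j$-invariants, elliptic curves over $K$
are modular [FLS, Theorem 5].
\item[(ii)] If $E$ is semistable above $p$, then $E[p]$ is irreducible
[FS, Theorem 6].
\item[(iii)] If moreover $E$ is modular and $p\mid v_\gl(\Delta)$ for all
$\gl\mid p$, then $E[p]$ arises from a Hilbert newform $f$ of parallel weight
$2$ and trivial character. Its level is the conductor of $E$ divided by the
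multiplicative primes $\gl$ with $p\mid v_\gl(\Delta)$. Here $\Delta$ is the
minimal discriminant (Fujiwara, Jarvis, Rajaei; see [FS, Theorem 7]).
\item[(iv)] If such a newform has rational eigenvalues and some prime divides
its level exactly once, then it corresponds to an elliptic curve over $K$
whose conductor is the level [FS, Theorem 8].
\end{enumerate}
The level of $f$ is supported above $S$ and $q$. It has bounded exponents, is
squarefree outside $S$, and is divisible by the prime below $\gP$. So there
are finitely many possible $f$, and we may assume that it is the same for all
$p$. For $\gl\nmid p$ outside $Sq$ we have, modulo a prime above $p$,
\begin{equation}
a_\gl(f)\equiv a_\gl(E)\qquad\mbox{or}\qquad a_\gl(f)\equiv\pm(N\gl+1),
\tag{2.2}
\end{equation}
according as $E$ has good or multiplicative reduction at $\gl$. For fixed
$\gl$ the right hand sides take finitely many values, all in $\Z$. Hence the
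congruence is an equality once $p$ is large in terms of $\gl$. It follows
that $f$ has rational eigenvalues, and (iv) gives a curve $E_0/K$.

Hasse's bound excludes the second equality. So for each prime $\gL$ of $L$
outside $Sq$, and $p$ large in terms of $\gL$, the curve $E$ has good
reduction at $\gL$ and $\#E_0(\F_\gL)=\#E(\F_\gL)$. This number is even. By
Chebotarev's theorem, every element of the absolute Galois group $G_L$ has
the eigenvalue $1$ on $E_0[2]$. By the Brauer--Nesbitt theorem, $E_0[2]$ is
reducible over $L$.

\medskip

Given $L$ and $S$, we say that an elliptic curve over $L$ \emph{fits} $q$ if
\begin{itemize}
\item it has an $L$-rational subgroup of order $2$ or $3$,
\item it is semistable outside $S$ and has good reduction outside $Sq$,
\item it has multiplicative reduction at some prime above the largest prime
factor of $q$.
\end{itemize}
In both cases above $E_0$ has these properties, so we have proved:

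\begin{prop}\label{fit}
Let $F$ be of Frey type. There are $L$ and $S$, depending only on $F$, such
that some curve over $L$ fits each exceptional $q>1$ whose largest prime
factor is not in $S$.
\end{prop}

\section{Few coefficients have a curve that fits them}

In this section $L$ is any number field and $S$ is any finite set of primes.
Implied constants depend on them, and $X$ is large. We count the $q\leq X$
that some curve fits, with a subgroup of a given order $e\in\{2,3\}$.
Enlarging $L$ and $S$ can only increase this count. So we assume that $L$ is
Galois over $\Q$ of degree $d$ and contains $\sqrt{-3}$, that $S$ contains
$2$, $3$ and the ramified primes, and that the ring of $S$-integers of every
subfield of $L$ is principal.

Let $E_0$ fit $q$, and let $P$ be the largest prime factor of $q$. Assume
$P\notin S$; the other $q$ are discarded below. The parametrization of
$X_0(e)$ gives $h\in L^\times$ such that $j=j(E_0)$ satisfies
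$$j-1728=\frac{64(h+1)(8h-1)^2}{h}\quad(e=2),\qquad
j=\frac{27(h+1)(9h+1)^3}{h}\quad(e=3).$$
At a prime outside $S$ we have $v(j)<0$ if and only if $v(h)\neq0$. At a
prime of good reduction $v(j-1728)$ is even and $v(j)$ is divisible by $3$.
Therefore:
\begin{enumerate}
\item[(3.1)] $h$ is a unit outside $Sq$, and is not a unit at some prime
above $P$;
\item[(3.2)] $e\mid v_\gL(h+1)$ for every $\gL$ outside $S$ with
$v_\gL(h)\geq0$.
\end{enumerate}
Note that $h\neq-1$ by (3.1). These two properties are all that we use.

\medskip

\emph{Auxiliary primes.} We need many primes $\ell$ for which the numbers
$\ell-1$ have a small common multiple. The construction goes back to Erd\H os
[Er]. Such moduli were applied to exponential equations with fixed bases by
Bert\'ok and Hajdu [BH].

Put $Z=(\log X)^{1/5}$ and let $0<\delta\leq1/2$. About $Z/(2d\log Z)$ primes
$\ell\in(Z/2,Z]$ split completely in $L$. By the upper bound sieve
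[HR, Theorem 3.12], the number of primes $\ell\leq Z$ with $\ell-1=kr$ for a
prime $r>Z^{1-\delta}$ is
$$\ll\sum_{k\leq Z^\delta}\frac{Z}{\varphi(k)\log^2Z}
\ll\frac{\delta Z}{\log Z}+\frac{Z}{\log^2Z},$$
with absolute constants. The number of $\ell\leq Z$ for which the
$\{2,3,5\}$-part of $\ell-1$ exceeds $Z^{1/4}$ is $O(Z^{3/4}\log^3Z)$. Fix
$\delta$ small in terms of $d$. We obtain a set $\PP$ of $\gg Z/\log Z$
completely split primes $\ell\in(Z/2,Z]$ such that $\ell-1$ has no prime
factor above $Z^{1-\delta}$ and has $\{2,3,5\}$-part at most $Z^{1/4}$. The
least common multiple $M$ of these $\ell-1$ is divisible by $6$, and
\begin{equation}
\log M\leq\pi(Z^{1-\delta})\log Z\ll Z^{1-\delta}. \tag{3.3}
\end{equation}

\medskip

\emph{Discarding atypical integers.} Put $W=Z^{\delta/2}$ and
$Y=\exp((\log X)^{1/4})$. Write $q=q_0q_1$, where the prime factors of $q_0$
are at most $Y$ and those of $q_1$ exceed $Y$. We keep only the $q$ such that
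\begin{equation}
\begin{array}{ll}
q\mbox{ has at most }W\mbox{ distinct prime factors},\quad &
q_1\mbox{ is squarefree},\\[1mm]
\log q_0\leq(\log X)^{1/2}, & \log P>(\log X)^{19/20}.
\end{array} \tag{3.4}
\end{equation}
Since $\sum_{q\leq X}2^{\omega(q)}\ll X\log X$, the first condition fails for
$O(2^{-W}X\log X)$ integers. The second fails for $O(X/Y)$. For the other two
we use Rankin's method, with the estimate
$$\prod_{r\leq T,\ r\ {\rm prime}}(1-r^{-1+1/\log T})^{-1}\ll\log^3T.$$
With $T=Y$ it shows that the third fails for
$O(X\exp(-(\log X)^{1/4})\log^3X)$ integers. With $\log T=(\log X)^{19/20}$
it shows that the fourth fails for $O(X\exp(-(\log X)^{1/20})\log^3X)$. All
four bounds are within (1.2) if $\kappa<\delta/10$.

Let $S_0$ consist of $S$ and the prime factors of $q_0$. The group of
$S_0$-units of $L$ has $O(W)$ generators. Put
$$g=\gcd\{v_\gL(h):\gL\mid q_1\}.$$
Since $P\mid q_1$, we have $g\neq0$.

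\medskip

\emph{First case: $g$ has a prime factor $m$ with $7\leq m\leq Z$.} Then
$h=\alpha\xi^m$, where $\xi\in L^\times$ and $\alpha$ belongs to a set of
$m^{O(W)}$ representatives of the $S_0$-units modulo $m$-th powers. We fix
$q_0$, $m$ and $\alpha$, and count the possible $\xi$.

Let $L'$ be the splitting field of $\alpha T^m+1$ over $L$, let
$t_1,\dots,t_m$ be its roots, and put $S'=S_0\cup\{m\}$. The field $L'$ has
degree $d'\leq dZ^2$ over $\Q$ and is unramified outside $S'$. The $t_i$ and
their differences are $S'$-units. Let $\Sigma$ be the group of classes in
$L'^\times/L'^{\times e}$ whose valuations outside $S'$ are divisible by $e$,
and let $s$ be its dimension over $\F_e$. If $H'$ and $D'$ are the class
number and the discriminant of $L'$, then
$$s\leq d'(1+\#S')+\log_2H',\qquad
\log|D'|\leq d'\sum_{\ell\in S'}(\log\ell+\log d').$$
Every ideal class contains an ideal of norm at most $|D'|^{1/2}$, so
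$H'\leq|D'|\zeta(2)^{d'}$. By (3.4) it follows that
$$s\ll Z^2(\log q_0+W\log Z)\ll(\log X)^{9/10}.$$

Put $\phi(T)=\prod_{i=1}^6(T-t_i)$. We claim that the class of $\phi(\xi)$
lies in $\Sigma$. This number is non-zero because $h\neq-1$. Let $v$ be a
prime of $L'$ outside $S'$. If $v(\xi)<0$, then $v(\phi(\xi))=6v(\xi)$. If
$v(\xi)\geq0$, then at most one of the $m$ numbers $\xi-t_i$ has positive
valuation. That valuation is $v(h+1)$, which is divisible by $e$ by (3.2).
This proves the claim.

Thus $\xi$ is the $T$-coordinate of an $L'$-point on one of the $e^s$ curves
$$\gamma w^e=\phi(T),\qquad\gamma\in\Sigma.$$
These have genus $2$ if $e=2$ and genus $4$ if $e=3$. The Jacobian $J$ of
such a curve has good reduction outside $S'$. The kernel of $1-\zeta_e$ on
$J$ is generated by the differences of the six branch points, so it is
isomorphic to $\mu_e^4$ over $L'$. Descent embeds $J(L')/(1-\zeta_e)$ in
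$\Sigma^4$, and hence $J(L')$ has rank at most $8s$.

By Dimitrov, Gao and Habegger [DGH] and K\"uhne [K], a curve of genus at
least $2$ over a number field has at most $c^{1+\rho}$ rational points, where
$\rho$ is the rank of its Jacobian and $c$ depends only on the genus. So
there are $\exp(O((\log X)^{9/10}))$ possible $\xi$. Summing over $q_0$, $m$
and $\alpha$ gives a bound of the same form for the number of all $h$ that
occur in this case. By (3.1) and (3.4), each $h$ leaves at most $W$ choices
for $P$. Each $P$ divides at most $X\exp(-(\log X)^{19/20})$ integers
$q\leq X$. So this case contributes
\begin{equation}
O\big(X\exp(-\tfrac12(\log X)^{19/20})\big). \tag{3.5}
\end{equation}

\medskip

\emph{Second case: $g$ has no prime factor between $7$ and $Z$.} By the
choice of $\PP$ we now have
\begin{equation}
\gcd(g,\ell-1)\leq Z^{1/4}\qquad(\ell\in\PP). \tag{3.6}
\end{equation}
Write $q_1=r_1\cdots r_\nu$ with $r_i$ prime and $\nu\leq W$. Choose a prime
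$\gR_i$ of $L$ above $r_i$. Let $k_i$ be its decomposition field, of degree
$d_i$ over $\Q$. The prime of $k_i$ below $\gR_i$ has norm $r_i$ and
generates $\gR_i$ in $\OO_L$. It becomes principal when multiplied by one of
a fixed finite set of integral ideals supported above $S$. After adjusting by
a unit, the product has a generator $\pi_i\in\OO_{k_i}$ all of whose
conjugates are $O(r_i^{1/d_i})$.

As $\sigma$ runs over the embeddings $k_i\to L$, the numbers $\sigma(\pi_i)$
generate, in the $S$-integers of $L$, each prime above $r_i$ exactly once. By
(3.1) and (3.2) there are $S_0$-units $u,u'$ and integers
$a_{i\sigma},b_{i\sigma}$ with
\begin{equation}
h=u\prod_{i,\sigma}\sigma(\pi_i)^{b_{i\sigma}},\qquad
(h+1)\,u'\prod_{i,\sigma}\sigma(\pi_i)^{a_{i\sigma}}\in L^{\times e}.
\tag{3.7}
\end{equation}
The greatest common divisor of the $b_{i\sigma}$ is $g$.

The \emph{type} of $q$ consists of $q_0$, $\nu$, the fields $k_i$, the powers
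of two $R_i$ with $R_i/2<r_i\leq R_i$, the classes of $u$ and $u'$ modulo
$M$-th powers, and the classes of the $a_{i\sigma}$ and $b_{i\sigma}$ modulo
$M$. By (3.3), the number of types with a given $q_0$ is at most
\begin{equation}
(M\log X)^{O(W)}=\exp(O(Z^{1-\delta/2})). \tag{3.8}
\end{equation}
We fix a type and count the tuples $(\pi_1,\dots,\pi_\nu)$. Each tuple
determines $q_1$.

Let $\ell\in\PP$ with $\ell\nmid q_0$. Since $Z/2<\ell\leq Y$, it is outside
$Sq$. Fix a prime $\gl$ of $L$ above it, and put $N=\sum d_i$. As $\ell$
splits completely, the map $(\pi_i)\mapsto(\sigma(\pi_i)\bmod\gl)$ identifies
$\prod\OO_{k_i}/\ell$ with $\F_\ell^N$. By (3.7), the image $\mathbf x$ of
our tuple satisfies, in multi-index notation,
\begin{equation}
\mathbf x\in(\F_\ell^\times)^N,\qquad
u'\mathbf x^a(u\mathbf x^b+1)\ \mbox{ is an $e$-th power in }\F_\ell.
\tag{3.9}
\end{equation}
Because $\ell-1$ divides $M$, this condition depends only on the type.

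We claim that (3.9) holds for at most two thirds of all $\mathbf x$. The map
$\mathbf x\mapsto\mathbf x^b$ is a homomorphism from $(\F_\ell^\times)^N$
onto the subgroup $H\subset\F_\ell^\times$ of index $I=\gcd(g,\ell-1)$. So
$u\mathbf x^b+1=0$ for a proportion at most $I/(\ell-1)$ of the $\mathbf x$.
Let $\chi$ be a character of $\F_\ell^\times$ of order $e$, with $\chi(0)=0$,
and consider the mean value of $\chi(\mathbf x^a)\chi(u\mathbf x^b+1)$. It
vanishes if $\chi(\mathbf x^a)$ is non-trivial on the kernel of
$\mathbf x\mapsto\mathbf x^b$. Otherwise
$\chi(\mathbf x^a)=\eta(\mathbf x^b)$ for a character $\eta$ of
$\F_\ell^\times$, and the mean value is
$$\frac1{\ell-1}\sum_{\psi|_H=1}\ \sum_{t\in\F_\ell^\times}
(\psi\eta)(t)\,\chi(ut+1).$$
There are $I$ characters $\psi$. Up to a root of unity each inner sum is a
Jacobi sum, of absolute value at most $\sqrt\ell$. By (3.6) the mean value is
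$O(Z^{-1/4})$. Hence (3.9) holds for a proportion $1/e+O(Z^{-1/4})$ of
$(\F_\ell^\times)^N$, which proves the claim.

Let $\Lambda$ be the product of the primes of $\PP$ that do not divide $q_0$.
There are at least $\#\PP-W$ of them. By the Chinese remainder theorem, our
tuples lie in a proportion at most $(2/3)^{\#\PP-W}$ of the classes modulo
$\Lambda$. In a fixed integral basis, $\pi_i$ has coordinates
$O(R_i^{1/d_i})$, and
$$\Lambda\leq4^Z\leq Y^{1/d}\leq R_i^{1/d_i}.$$
So each class of $\OO_{k_i}/\Lambda$ contains $O(R_i/\Lambda^{d_i})$
candidates for $\pi_i$. Since $R_1\cdots R_\nu\leq2^WX/q_0$, the number of
$q\leq X$ of our type is at most
$$\frac X{q_0}\,(2/3)^{\#\PP}\exp(O(W)).$$
We multiply by (3.8) and sum over $q_0$. Since $\#\PP\gg Z/\log Z$, this case
contributes $O(X\exp(-c'Z/\log Z))$ for some $c'>0$. Together with (3.5) and
the count of the discarded integers, this proves:

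\begin{teo}\label{count}
For every number field $L$ and every finite set of primes $S$ there is
$\kappa>0$ such that the number of integers $1<q\leq X$ that some elliptic
curve over $L$ fits is $O(X\exp(-(\log X)^\kappa))$.
\end{teo}

\section{The equations that we can solve}

Only $(\log X)^{O(1)}$ integers $q\leq X$ have their largest prime factor in
$S$. So Proposition \ref{fit} and Theorem \ref{count} prove part (a) of the
following:

\begin{teo}\label{main}
Let $F\in\Z[x,y]$ be either
\begin{enumerate}
\item[(a)] a binary form of Frey type, for instance $x^n+y^n$ with $n\geq3$,
or any form with at least three distinct roots, all in a CM field; or
\item[(b)] $Ax^4+By^2$ or $Ax^6+By^2$, with $AB\neq0$.
\end{enumerate}
Then there is $\kappa>0$ such that, for all but $O(X\exp(-(\log X)^\kappa))$
positive integers $q\leq X$, the equation $F(x,y)=qz^p$ has no primitive
solution for any prime $p$ that is large enough in terms of $F$ and $q$.
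\end{teo}

Remark: Let $F$ be a squarefree binary form of degree at least $3$, and
suppose that $q$ is not exceptional. Then $F(x,y)=qz^N$ has only finitely
many primitive solutions $(x,y,z,N)$ with $N\geq4$. Indeed, such an $N$ is
divisible by $4$, $6$, $9$ or one of finitely many primes $p\geq5$. Each of
these exponents allows finitely many $(x,y)$, by [DG, Theorem 1]. Finally
$|z|\geq2$, since otherwise $q$ would be exceptional, so $(x,y)$ bounds $N$.

\medskip

We now prove part (b). Write $F=Ax^{2e}+By^2$ with $e\in\{2,3\}$, and put
$D=-B/A$ and $k=\Q(\sqrt D)$. It suffices to obtain the conclusion of
Proposition \ref{fit}. To a primitive solution we attach the numbers
$\beta_\pm=x^e\pm y\sqrt D$, whose product is $qz^p/A$, and a curve $E/k$ of
the kind used in [E], [BC] and [PV]:
$$\begin{array}{lll}
e=2:\quad & V^2=U^3+4xU^2+2\beta_+U,\quad & \Delta=2^9\beta_+^2\beta_-,\\[1mm]
e=3: & V^2+6xUV+4\beta_+V=U^3, & \Delta=2^83^3\beta_+^3\beta_-.
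\end{array}$$
Here $c_4=32(\beta_++4\beta_-)$ and $c_4=72x(\beta_++9\beta_-)$ respectively,
and the point $(0,0)$ has order $e$.

The set $S$ will contain the primes that divide $6AB$ or ramify in the field
$L$ chosen below. A prime outside $S$ that divides one of $\beta_\pm$ divides
neither the other nor $x$. So $E$ is semistable outside $S$. Let $q$ be
exceptional, with largest prime factor $P\notin S$, and let $p$ be large. As
in Section 2, the valuation of $\Delta$ is divisible by $p$ outside $Sq$, and
is not divisible by $p$ above $P$. If $D>0$, the argument of Section 2
applies with $L=K=k$ and with $E_0[e]$ in place of $E_0[2]$. For (i), note
that $j(E)$ is a non-constant function of $y/x^e$, which determines $x$ and
$y$ up to sign.

Suppose that $D<0$, and let $\tau$ be the non-trivial automorphism of $k$.
The quotient $E/\langle(0,0)\rangle$ is the quadratic twist of $E^\tau$ by
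$-e$, so $E$ is a Q-curve of degree $e$. Let $\varepsilon$ be the character
of $k(\sqrt{-e})/k$. There is a character $\chi$ of $G_k$ of finite order
with $\chi^\tau=\chi\varepsilon$ (explicit ones are constructed in [PV]).
Indeed, on the id\`ele class group $C_k$ the character $\varepsilon$ is
trivial on $C_\Q$ and on $\mathbb C^\times$. So
$\chi(a^\tau/a)=\varepsilon(a)$ defines a character of the compact subgroup
$\{a^\tau/a\}$, trivial on its intersection with $\mathbb C^\times$, which is
the unit circle. It extends to a character of the profinite group
$C_k/\mathbb C^\times$. Let $L$ be the Galois closure of the field cut out by
$\chi$. It depends only on $F$.

The curve $E$ has multiplicative reduction above $P$, so it has no complex
multiplication. Hence $V_p(E)\otimes\chi$ is absolutely irreducible. It is
$\tau$-invariant, so it extends to a representation $\rho$ of $G_\Q$, which
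comes from an abelian variety of ${\rm GL}_2$-type and is odd [R].

By [E, Proposition 3.2], if a Q-curve of squarefree degree over a quadratic
field has a reducible projective representation modulo a prime $p>13$ not
dividing the degree, then it has potentially good reduction at all primes not
dividing $6$. So the projective image of $\bar\rho$ fixes no point of
$\mathbb P^1(\F_p)$. Inertia at $P$ gives an element of order $p$, whose only
fixed point is rational. Therefore $\bar\rho$ is absolutely irreducible.

On $G_L$, and in particular on inertia outside $S$, the representation
$\bar\rho$ agrees with $E[p]$. So it has Serre weight $2$. Its conductor is
supported on $S$ and $q$, has bounded exponents, is squarefree outside $S$,
and is divisible by $P$. Its character is unramified outside $S$. By Serre's
conjecture, proved in [KW], it arises from a newform $f$ of weight $2$ and
this level. We may assume that $f$ is the same for infinitely many $p$. Then
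the character of $f$ is unramified outside $S$. So the abelian variety $A_f$
is semistable outside $S$, has good reduction outside $Sq$, and has purely
toric reduction at $P$.

The congruences (2.2) hold for the traces of $f$ at the Frobenius elements of
$G_L$ outside $Sq$. As before, each becomes an equality for large $p$. In
particular these traces are rational. Hence the $2$-adic representations of
all conjugates of $f$ restrict to the same representation $\rho_0$ of $G_L$.
It is semisimple, by Faltings's theorem, and inertia above $P$ acts through
non-trivial unipotent elements. So $\rho_0$ is absolutely irreducible.

Let $E_0$ be a simple factor of $A_f$ over $L$, of dimension $t$. Then
$V_2(E_0)\otimes\overline\Q_2\cong\rho_0^{\oplus t}$. By Faltings's theorem,
the division algebra ${\rm End}_L(E_0)\otimes\Q$ has dimension $t^2$. It acts
on the rational character group of the toric reduction above $P$, which has
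dimension $t$. Hence $t=1$, and $E_0$ is an elliptic curve. The equalities of
traces show that $e$ divides $\#E_0(\F_\gL)$ for every $\gL$ outside $Sq$. As
in Section 2, $E_0[e]$ is then reducible. Thus $E_0$ fits $q$, and Theorem
\ref{count} completes the proof.

\section{Bibliography}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

[BC] Bennett, M., Chen, I., {\it Multi-Frey Q-curves and the Diophantine
equation $a^2+b^6=c^n$}, Algebra Number Theory 6 (2012), 707--730

[BD] Bennett, M., Dahmen, S., {\it Klein forms and the generalized
superelliptic equation}, Ann. of Math. 177 (2013), 171--239

[BH] Bert\'ok, C., Hajdu, L., {\it A Hasse-type principle for exponential
Diophantine equations and its applications}, Math. Comp. 85 (2016), 849--860

[DG] Darmon, H., Granville, A., {\it On the equations $z^m=F(x,y)$ and
$Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. 27 (1995), 513--543

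[Di] Dieulefait, L., {\it Solving diophantine equations $x^4+y^4=qz^p$},
arXiv:math/0304430

[DJ] Dieulefait, L., Jim\'enez Urroz, J., {\it Solving Fermat-type equations
via modular Q-curves over polyquadratic fields}, J. Reine Angew. Math. 633
(2009), 183--195

[DGH] Dimitrov, V., Gao, Z., Habegger, P., {\it Uniformity in Mordell--Lang
for curves}, Ann. of Math. 194 (2021), 237--298

[E] Ellenberg, J., {\it Galois representations attached to Q-curves and the
generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. 126 (2004),
763--787

[Er] Erd\H os, P., {\it On the normal number of prime factors of $p-1$ and
some related problems concerning Euler's $\varphi$-function}, Quart. J. Math.
6 (1935), 205--213

[F1] Freitas, N., {\it Recipes to Fermat-type equations of the form
$x^r+y^r=Cz^p$}, Math. Z. 279 (2015), 605--639

[F2] Freitas, N., {\it On Fermat-type equations of signature $(r,r,p)$},
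arXiv:2609.32509

[FLS] Freitas, N., Le Hung, B., Siksek, S., {\it Elliptic curves over real
quadratic fields are modular}, Invent. Math. 201 (2015), 159--206

[FN] Freitas, N., Najman, F., {\it Two results on $x^r+y^r=dz^p$}, Proc.
Amer. Math. Soc. 152 (2024)

[FS] Freitas, N., Siksek, S., {\it The asymptotic Fermat's Last Theorem for
five-sixths of real quadratic fields}, Compos. Math. 151 (2015), 1395--1415

[HR] Halberstam, H., Richert, H.-E., {\it Sieve Methods}, Academic Press, 1974

[KMO] Kara, Y., Mocanu, D., \"Ozman, E., {\it Non-trivial integer solutions
of $x^r+y^r=Dz^p$}, preprint

[KW] Khare, C., Wintenberger, J.-P., {\it Serre's modularity conjecture (I),
(II)}, Invent. Math. 178 (2009), 485--504, 505--586

[K] K\"uhne, L., {\it Equidistribution in families of abelian varieties and
uniformity}, arXiv:2101.10272

[PV] Pacetti, A., Villagra Torcomian, L., {\it Q-curves, Hecke characters and
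some Diophantine equations}, Math. Comp. 91 (2022); arXiv:2007.11486

[R] Ribet, K., {\it Abelian varieties over $\Q$ and modular forms}, in Modular
Curves and Abelian Varieties, Progr. Math. 224, Birkh\"auser, 2004, 241--261

[T] Turcas, G., {\it On Serre's uniformity question and the Bombieri--Lang
conjecture}, arXiv:2612.13015

\endgroup

\end{document}
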